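\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sign}

\title{Nevanlinna's problem on zeros and poles\\ under regular variation, up to order $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a meromorphic function of order less than two, with characteristic $T(r)$, and let $N(r)$ be the integrated counting function of its zeros and poles. We show that if $N(r)\le V(r)$, where $V$ is regularly varying of index $\rho\in(1,3/2]$, then
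\[ \liminf_{r\to\infty}\frac{T(r)}{V(r)}\le 1+\frac{1}{|\sin\pi\rho|}. \]
The constant is sharp, and nothing is assumed about the arguments of the zeros and poles. It follows that Nevanlinna's conjectured lower bound for $\limsup N/T$ holds for orders $1<\rho\le 3/2$ whenever $T$ or $N$ is regularly varying. Miles had obtained this bound for $N(r)\sim cr^\rho$ and $\rho$ sufficiently close to $1$.
\end{abstract}

\section{Introduction}

A meromorphic function of integer order can omit both $0$ and $\infty$, but a function of non-integer order must take these values often. Nevanlinna \cite{Nev} measured this by the quantity
\[ K(f):=\limsup_{r\to\infty}\frac{N(r)}{T(r)},\qquad\text{where } N(r):=N(r,0,f)+N(r,\infty,f) \]
and $T(r)=T(r,f)$ is the characteristic of $f$. He proved that $K(f)$ is bounded below in terms of the order, and asked for the best bound. The expected extremals are the Lindel\"of functions, which are canonical products with regularly distributed zeros on one ray. This leads to the following conjecture; see \cite[Problem 1.8]{HL}.

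\begin{conjecture}\label{conj}
Let $f$ be meromorphic of finite order $\rho$ and let $q=\lfloor\rho\rfloor\ge1$. Then $K(f)\ge k(\rho)$, where
\[ k(\rho):=\frac{|\sin\pi\rho|}{q+|\sin\pi\rho|}\quad\text{if }\rho\le q+\tfrac12,\qquad
k(\rho):=\frac{|\sin\pi\rho|}{q+1}\quad\text{if }\rho\ge q+\tfrac12 . \]
\end{conjecture}

The corresponding problem for $\rho<1$ was solved by Edrei and Fuchs \cite{EF}. There a lemma of Gol'dberg removes the arguments of the zeros and poles from the problem: moving the zeros to one ray and the poles to the opposite ray can only increase $T(r)$. For $\rho>1$ this reduction fails, and the arguments are an obstacle even when the moduli are perfectly regular. Miles \cite{Miles} proved that there is a $\rho_0>1$ such that Conjecture~\ref{conj} holds when $1<\rho<\rho_0$ and $N(r)\sim cr^\rho$.

Here we solve this regular form of the problem on the whole interval $1<\rho\le3/2$, which is the first branch of the formula for $k(\rho)$. Our main inequality needs only an upper bound for $N$. Recall that a positive measurable function $V$ is \emph{regularly varying of index} $\rho$ if $V(tr)/V(r)\to t^\rho$ as $r\to\infty$, for each $t>0$.

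\begin{theorem}\label{thm:main}
Let $1<\rho\le3/2$ and let $V$ be regularly varying of index $\rho$. If $f$ is a non-constant meromorphic function of order less than $2$ with $N(r)\le(1+o(1))V(r)$, then
\[ \liminf_{r\to\infty}\frac{T(r)}{V(r)}\le\frac1{k(\rho)}=1+\frac1{|\sin\pi\rho|}. \]
\end{theorem}

The proof bounds the logarithmic mean of $T/V$ over every long range of large radii. That statement is Theorem~\ref{thm:mean} in Section~\ref{sec:proof}.

\subsection{Some consequences of Theorem~\ref{thm:main}}

If $f$ has non-integer order $\rho$, then $N$ also has order $\rho$. So we may take $V=N$ when $N$ is regularly varying. When $T$ is regularly varying we may take $V=\kappa T$ for any $\kappa>K(f)$. This gives the following.

\begin{corollary}\label{cor:K}
Let $f$ be meromorphic of order $\rho\in(1,3/2]$. If either $T$ or $N$ is regularly varying, then $K(f)\ge k(\rho)$.
\end{corollary}

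Composing $f$ with a M\"obius transformation changes $T$ by a bounded amount, so we also get a sharp bound for deficiencies.

\begin{corollary}\label{cor:def}
Let $f$ be meromorphic, with $T$ regularly varying of index $\rho\in(1,3/2]$. Then $\delta(a,f)+\delta(b,f)\le2-k(\rho)$ for all $a\ne b$. In particular, if $f$ is entire, then $\delta(a,f)\le(1+|\sin\pi\rho|)^{-1}$ for every finite $a$.
\end{corollary}

The bound degrades gradually when $T$ oscillates. If $1<\rho\le3/2$ and $T(r)/r^\rho$ has lower limit $\tau_-$ and upper limit $\tau_+\in(0,\infty)$, then Theorem~\ref{thm:main} gives $K(f)\ge k(\rho)\tau_-/\tau_+$. We stress that we do not prove Conjecture~\ref{conj} in full. We do not remove this loss for irregularly growing functions, and we do not treat $\rho>3/2$.

\subsection{Earlier work on Nevanlinna's problem}

Hellerstein and Williamson \cite{HW} proved Conjecture~\ref{conj}, for all orders, for entire functions whose zeros lie on a ray. Other restricted classes were studied by Ozawa \cite{Ozawa}. Miles and Shea \cite{MilesShea} used Fourier series to solve the analogous problem in which $T(r)$ is replaced by the $L^2$ mean of $\log|f|$, and they deduced that $K(f)\ge0.9\,|\sin\pi\rho|/(\rho+1)$ for $\rho>1$. Since $T(r)$ is governed by the $L^1$ mean, that route cannot give the sharp constant.

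The result closest to ours is the theorem of Miles \cite{Miles} quoted above. Corollary~\ref{cor:K} reaches the half-integer order $3/2$, and it allows the regularity to be imposed on $T$ instead of $N$. For general background we refer to \cite{GO}.

\subsection{Sharpness of the results}\label{sec:sharp}

The canonical product with positive zeros and $N(r)\sim r^\rho$ has $T(r)\sim r^\rho/k(\rho)$; see \cite{GO}. So the constants in Theorem~\ref{thm:main} and its corollaries cannot be improved. Nor can the lower limit in Theorem~\ref{thm:main} be replaced by an upper limit.

\begin{proposition}\label{prop:ex}
There is a meromorphic function of order $3/2$ with $N(r)\sim r^{3/2}$ and
\[ \limsup_{r\to\infty}T(r)/r^{3/2}>2=1/k(3/2). \]
\end{proposition}

Thus the Lindel\"of function can be beaten at individual radii, and a proof of Theorem~\ref{thm:main} has to compare different radii with one another. The example is given in Appendix~\ref{app:ex}.

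\subsection{Outline of the proof}

There are three steps. In Section~\ref{sec:convex} we bound a weighted average of $T$ by a sum, over the zeros and poles $\zeta$, of a convex function of $\log|\zeta|$. Convexity is what lets us replace $N$ by its majorant. It then remains to estimate the maximum modulus $M$ of a certain potential.

The main step is in Section~\ref{sec:rearr}. Let $\ell_r(\theta)$ be the logarithm of the modulus of the Weierstrass factor of genus one at $re^{i\theta}$. We split off from $\ell_r$ the term $D(r)\cos\theta$, where $D(r)$ is half the difference between the values of $\ell_r$ on two opposite rays. The remainder satisfies an exact rearrangement inequality, which plays the role of Gol'dberg's lemma. We derive it from the Schwarz--Pick lemma.

After this step the arguments of the zeros and poles matter only through one convolution, with kernel $D$. In Section~\ref{sec:mellin} we compute the Mellin transform of $D$ and find that, for $\rho\le3/2$, its modulus on the line $\Re\xi=\rho$ is largest on the real axis. Plancherel's theorem then disposes of the arguments. The use of an $L^2$ identity to discard arguments goes back to Miles and Shea \cite{MilesShea}. We apply it in the radial variable and to a single harmonic, and the resulting loss is recovered from a stability estimate for the Lindel\"of function.

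We put these steps together in Section~\ref{sec:proof}.

\section{Notation and basic facts}\label{sec:basic}

From now on $1<\rho\le3/2$. For a function $F$ on the circle we write $\av F=\frac1{2\pi}\int_0^{2\pi}F(\theta)\,d\theta$ and $\hat F(m)=\av{Fe^{-im\theta}}$. Let $\G$ be the set of measurable functions from the circle to $[-1,1]$.

Let $E(w)=(1-w)e^w$. By Hadamard's theorem, a meromorphic function of order less than $2$ is $z^ne^{az+b}$ times a function of the form
\begin{equation}\label{eq:prod}
f(z)=\prod_\zeta E(z/\zeta)^{\eps(\zeta)},\qquad \eps(\zeta)=\pm1,\qquad\sum_\zeta|\zeta|^{-2}<\infty .
\end{equation}
Here $\zeta$ runs over the non-zero zeros and poles, with multiplicity. The factor $z^ne^{az+b}$ changes $T$ and $N$ by $O(r)=o(V(r))$, so we may assume \eqref{eq:prod}. Jensen's formula then gives
\begin{equation}\label{eq:jensen}
2T(r)=\av{\,\bigl|\log|f(re^{i\theta})|\bigr|\,}+N(r),\qquad N(r)=\sum_\zeta\log^+\frac r{|\zeta|}.
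\end{equation}

Put $\ell_r(\theta):=\log|E(re^{i\theta})|$. We have
\begin{equation}\label{eq:fourier}
\ell_r=-\sum_{m\ge2}\frac{r^m}m\cos m\theta\quad(r<1),\qquad
\ell_r=\ell_{1/r}+\log r+\Bigl(r-\frac1r\Bigr)\cos\theta\quad(r>1).
\end{equation}
In particular $r\mapsto\ell_r$ is continuous in $L^1$, and
\begin{equation}\label{eq:size}
\av{\ell_r}=\log^+r,\qquad\av{|\ell_r|}=O(\min\{r,r^2\}).
\end{equation}
Integrating \eqref{eq:fourier} term by term gives the classical formula
\begin{equation}\label{eq:mellin}
\int_0^\infty\ell_r(\theta)\,r^{-\xi}\,\frac{dr}r=\frac1{\xi^2}+2\sum_{m\ge1}\frac{\cos m\theta}{\xi^2-m^2}=\frac{\pi\cos\xi(\pi-\theta)}{\xi\sin\pi\xi}
\end{equation}
for $1<\Re\xi<2$ and $0\le\theta\le2\pi$. The indicator of the Lindel\"of function is therefore
\[ h(\theta):=\rho^2\int_0^\infty\ell_r(\theta)\,r^{-\rho}\,\frac{dr}r=-A\cos\rho(\pi-\theta),\qquad A:=\frac{\pi\rho}{|\sin\pi\rho|}. \]
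Since $\pi<\pi\rho\le3\pi/2$, we have $\av{|h|}=(2+|\sin\pi\rho|)/|\sin\pi\rho|$, that is,
\begin{equation}\label{eq:norm}
\av{|h|}+1=2/k(\rho).
\end{equation}

For $r\ne1$ we write $\ell_r=j_r+D(r)\cos\theta$, where
\[ D(r):=\frac{\ell_r(0)-\ell_r(\pi)}2=r-\frac12\log\Bigl|\frac{1+r}{1-r}\Bigr|,\qquad
j_r(\theta):=\log|1-re^{i\theta}|+\frac{\cos\theta}2\log\Bigl|\frac{1+r}{1-r}\Bigr| . \]

Finally, a \emph{test family of length} $X$ is a jointly measurable family $(g_x)_{0\le x\le X}$ of functions in $\G$. Its \emph{potential} $U$ and \emph{maximum modulus} $M$ are
\[ U(\zeta):=\int_0^Xe^{-\rho x}\bigl\langle g_x(\theta)\log|E(e^{x+i\theta}/\zeta)|\bigr\rangle\,dx,\qquad M(y):=\max_{|\zeta|=e^y}|U(\zeta)| . \]
The function $U$ is continuous for $\zeta\ne0$. By \eqref{eq:size},
\begin{equation}\label{eq:Msize}
M(y)\le C_X\min\{e^{-y},e^{-2y}\},
\end{equation}
where $C_X$ does not depend on the family.

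\section{Relating $T$ to the maximum modulus of a potential}\label{sec:convex}

The purpose of this section is to bound an average of $T$ by an integral of $N$ against a positive measure, whose size is controlled by $M$.

\begin{lemma}\label{lem:convex}
Let $f$ be as in \eqref{eq:prod} and let $R,X>0$. There are a test family of length $X$ and a positive measure $\nu$ on $\R$ such that
\begin{equation}\label{eq:TN}
2\int_0^XT(Re^x)e^{-\rho x}\,dx\le\int_\R N(Re^t)\,d\nu(t)
\end{equation}
and, for all $1<\kappa<2$,
\begin{equation}\label{eq:moments}
\int_\R e^{\kappa t}\,d\nu(t)=\kappa^2\int_\R M(y)e^{\kappa y}\,dy+\int_0^Xe^{(\kappa-\rho)x}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Take $g_x(\theta)=\sgn\log|f(Re^{x+i\theta})|$ and put $S(y)=\int_0^Xe^{-\rho x}(x-y)_+\,dx$. By \eqref{eq:size},
\[ S(\log|\zeta|)\pm U(\zeta)=\int_0^Xe^{-\rho x}\bigl\langle(1\pm g_x)\log|E(e^{x+i\theta}/\zeta)|\bigr\rangle\,dx . \]
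As $1\pm g_x\ge0$, both of these functions are subharmonic in $\zeta\ne0$, and so is the larger of the two. Its maximum on $|\zeta|=e^y$ is $H(y):=S(y)+M(y)$, which is therefore convex. Since $H(y)\to0$ as $y\to+\infty$, we have
\[ H(y)=\int_\R(t-y)_+\,d\nu(t),\qquad\nu:=H''\ge0 . \]
Multiplying by $\kappa^2e^{\kappa y}$ and integrating gives \eqref{eq:moments}.

By \eqref{eq:prod} and \eqref{eq:jensen}, the left side of \eqref{eq:TN} equals
\[ \sum_\zeta\Bigl(\eps(\zeta)U(\zeta/R)+S(\log|\zeta/R|)\Bigr)\le\sum_\zeta H(\log|\zeta/R|)=\int_\R N(Re^t)\,d\nu(t). \]
The termwise integration is justified by \eqref{eq:size} and the convergence of $\sum|\zeta|^{-2}$.
\end{proof}

\section{A rearrangement inequality}\label{sec:rearr}

We now show that, once $|\hat g(0)|$ and $|\hat g(1)|$ are fixed, one function in $\G$ maximizes $\av{gj_r}$ for all $r$ at the same time. This section does not involve $\rho$.

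\begin{lemma}\label{lem:rearr}
For each $g\in\G$ there is a $g^\sharp\in\G$, depending only on $|\hat g(0)|$ and $|\hat g(1)|$, such that $\av{g^\sharp\cos\theta}=|\hat g(1)|$ and
\[ |\av{g(\theta)\,j_r(\theta-\varphi)}|\le\av{g^\sharp j_r}\qquad\text{for all }r>0,\ r\ne1,\text{ and all }\varphi\in\R . \]
\end{lemma}

\subsection{Passing to self-maps of the disc}

If $g=\pm1$ almost everywhere with a constant sign, we can take $g^\sharp=1$. Otherwise write $\hat g(0)=2a/\pi-1$ with $0<a<\pi$, and define
\[ G_a(w):=\int_0^w\frac{dt}{1-2t\cos a+t^2}=\frac1{2i\sin a}\log\frac{1-e^{-ia}w}{1-e^{ia}w}. \]
The function $\hat g(0)+\frac4\pi(\sin a)G_a$ maps the unit disc conformally onto the strip $|\Re z|<1$. The level curves of $\Re G_a$ are the circular arcs, including one segment, that join $e^{ia}$ to $e^{-ia}$. Each of them meets $(-1,1)$ exactly once.

The Poisson integral $v$ of $g$ satisfies $|v|<1$. By subordination there is a holomorphic self-map $\omega$ of the disc, with $\omega(0)=0$, such that
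\begin{equation}\label{eq:sub}
v=\hat g(0)+\frac{4\sin a}\pi\Re G_a\circ\omega,\qquad\hat g(1)=\frac{2\sin a}\pi\,b,\qquad b:=\omega'(0).
\end{equation}
Conversely, each pair $(a,\omega)$ defines an element of $\G$ in this way. Put $\beta=|b|\le1$, and let $g^\sharp$ be the element defined by
\[ a^\sharp:=\max\{a,\pi-a\},\qquad\omega^\sharp(z):=z\,\frac{\beta-z}{1-\beta z}. \]
Its Fourier coefficients of order $0$ and $1$ are $|\hat g(0)|$ and $|\hat g(1)|$, and it depends measurably on these two numbers.

Fix $s\in(0,1)$ and set
\[ \sigma=1-s^2,\qquad p=\frac{1-\cos a}2,\qquad q=1-p,\qquad y_\pm=\frac\sigma{1+s^2\mp2s\beta}, \]
\[ \Delta=\frac1{y_+y_-}=1+\frac{4s^2(1-\beta^2)}{\sigma^2},\qquad\Psi(y)=\frac{(1+s^2)\cos a}\sigma+p\Delta y-\frac qy . \]
The function $\Psi$ increases on $(0,\infty)$. Using $\cos a=q-p$, we find that
\begin{equation}\label{eq:ends}
\Psi(y_\pm)=\pm2s\beta/\sigma .
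\end{equation}
The next lemma restricts the level curve on which $\omega(s)$ can lie.

\begin{lemma}\label{lem:pick}
Let $t\in(-1,1)$ satisfy $G_a(t)=\Re G_a(\omega(s))$, and put $y=(1+t)/(1-t)$. Then $2s\Re b/\sigma\le\Psi(y)$. In particular $y\ge y_-$.
\end{lemma}

\begin{proof}
Consider the two functions $F_n(w)=A_n|w|^2-2\Re(\bar B_nw)+C_n$, $n=1,2$, with
\begin{align*}
(A_1,B_1,C_1)&=\bigl(1-s^2\beta^2,\ s\sigma b,\ s^2(\beta^2-s^2)\bigr),\\
(A_2,B_2,C_2)&=\bigl(\cos a+x,\ 1,\ \cos a-x\bigr),\qquad x:=q/y-py .
\end{align*}
The numbers $d_n:=(|B_n|^2-A_nC_n)^{1/2}$ are $d_1=s^2(1-\beta^2)$ and $d_2=q/y+py$.

The Schwarz--Pick lemma, applied to $\omega(z)/z$, shows that $w=\omega(s)$ satisfies $|w-sb|\le s|s-\bar bw|$. This inequality is $F_1(w)\le0$. It describes a closed disc contained in $|w|\le s$, which is a point if $\beta=1$. On the other hand, $F_2=0$ is the circle or line through $e^{\pm ia}$ and $t$, so it passes through $\omega(s)$. As it also passes through $e^{ia}$, it contains a point $w_0$ with $F_1(w_0)=0$.

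Put $u_n=A_nw_0-B_n$. From $F_1(w_0)=F_2(w_0)=0$ we get $|u_n|=d_n$ and
\[ 2\Re(B_1\bar B_2)-A_1C_2-A_2C_1=2\Re(u_1\bar u_2)\le2d_1d_2 . \]
Since $A_1+C_1=\sigma(1+s^2)$ and $A_1-C_1=\sigma^2+2d_1$, this says that
\[ 2s\sigma\Re b\le\sigma(1+s^2)\cos a-x(\sigma^2+2d_1)+2d_1d_2=\sigma^2\Psi(y). \]
The last assertion follows from \eqref{eq:ends} and $\Re b\ge-\beta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rearr}}

The functions $\pm g(\,\cdot+\varphi)$ all have the same $g^\sharp$, so it is enough to prove that $\av{gj_r}\le\av{g^\sharp j_r}$. For $r>1$ we have $j_r=j_{1/r}+\log r$, and $\av g\le\av{g^\sharp}$. So we may assume that $r<1$. If $P_s$ is the Poisson kernel, then
\[ s\,\partial_sj_s=\frac{1-P_s(\theta)}2+\frac{s\cos\theta}{1-s^2}. \]
Hence, by \eqref{eq:sub},
\[ \av{gj_r}=\frac{2\sin a}\pi\int_0^r\Bigl(\frac{s\Re b}{1-s^2}-\Re G_a(\omega(s))\Bigr)\frac{ds}s . \]
The same formula holds for $g^\sharp$, and $\sin a^\sharp=\sin a$. With $t$ and $y$ as in Lemma~\ref{lem:pick}, it therefore suffices to show, for each $s$, that
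\begin{equation}\label{eq:goal}
2G_{a^\sharp}(\omega^\sharp(s))-2G_a(t)\le2s(\beta-\Re b)/\sigma .
\end{equation}

Since $\cos a^\sharp\le\cos a$, comparing integrands gives $G_a(t)\ge G_{a^\sharp}(t)$ for both signs of $t$. The substitution $x=(1+w)/(1-w)$ sends $t$ to $y$ and $\omega^\sharp(s)$ to $y_+$. It shows that the left side of \eqref{eq:goal} is at most
\[ \int_y^{y_+}\frac{dx}{Px^2+Q},\qquad P:=\max\{p,q\},\quad Q:=\min\{p,q\}. \]
If $y\ge y_+$ this is not positive, and \eqref{eq:goal} holds. So suppose that $y<y_+$ and put $z=yy_+$. The integral equals
\[ \frac1{\sqrt{PQ}}\arctan\frac{\sqrt{PQ}\,(y_+-y)}{Pz+Q}\le\frac{y_+-y}{Pz+Q}. \]
By Lemma~\ref{lem:pick} and \eqref{eq:ends}, the right side of \eqref{eq:goal} is at least
\[ \Psi(y_+)-\Psi(y)=(y_+-y)(p\Delta+q/z). \]
We are left with checking that $(Pz+Q)(p\Delta+q/z)\ge1$. If $p\le q$ then, since $\Delta\ge1$, this product is at least
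\[ (qz+p)(p+q/z)=p^2+q^2+pq(z+1/z)\ge1 . \]
If $p>q$, we use that $Z:=\Delta z=y/y_-\ge1$. The product is then
\[ p^2Z+pq(1+\Delta)+q^2\Delta/Z\ge p^2Z+2pq+q^2/Z\ge1, \]
because $p^2Z+q^2/Z$ increases for $Z\ge1$. This proves \eqref{eq:goal}. \qed

\section{The Mellin transform of $D$}\label{sec:mellin}

In this section we prove the sharp bound for the integral of $M$ that appears in \eqref{eq:moments}.

\begin{lemma}\label{lem:M}
There is a constant $C_\rho$ such that every test family of length $X$ satisfies
\[ \rho^2\int_\R M(y)e^{\rho y}\,dy\le\av{|h|}X+C_\rho . \]
\end{lemma}

\subsection{Two preparatory estimates}

Define
\[ d(t):=\rho^2e^{-\rho t}D(e^t),\qquad\Lambda:=\int_\R d(t)\,dt=\frac{h(0)-h(\pi)}2=A\sin^2\frac{\pi\rho}2 . \]
We have $D(r)=O(r^3)$ as $r\to0$ and $D(r)=O(r)$ as $r\to\infty$. So $d$ decays exponentially at $\pm\infty$, and its only singularity is a logarithmic one at $0$.

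The kernel $d$ changes sign, so its $L^1$ norm is larger than $\Lambda$. On $L^2$, however, it behaves as a positive kernel would. We see this from its Mellin transform. For factors of genus zero, Mellin transforms of such differences between rays appear in the work of Eremenko and Fryntov \cite{ErFr} and of Michelen and Sahasrabudhe \cite[Section 5]{MS}.

\begin{lemma}\label{lem:L2}
Let $c\in L^2(\R)$ be complex-valued and put $B(y)=\int_\R d(x-y)c(x)\,dx$. Then $\|B\|_2\le\Lambda\|c\|_2$.
\end{lemma}

\begin{proof}
Let $\xi=\rho+i\tau$ with $\tau\in\R$. Applying \eqref{eq:mellin} at $\theta=0$ and $\theta=\pi$ gives
\[ \int_\R d(t)e^{-i\tau t}\,dt=-\frac{\pi\rho^2}{2\xi}\tan\frac{\pi\xi}2,\qquad\text{and}\qquad
\Bigl|\tan\frac{\pi\xi}2\Bigr|^2=\frac{\cosh\pi\tau-\cos\pi\rho}{\cosh\pi\tau+\cos\pi\rho}. \]
Since $-1<\cos\pi\rho\le0$, the last expression is largest at $\tau=0$. The same is true of $1/|\xi|$. So the Fourier transform of $d$ is bounded in modulus by $\Lambda$, and Plancherel's theorem finishes the proof.
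\end{proof}

Passing from $L^1$ to $L^2$ will cost us a quadratic term, which the next lemma absorbs. Put
\[ \mu:=\av{(\sgn h)\cos\theta}=\frac2\pi\sin\frac\pi{2\rho}. \]

\begin{lemma}\label{lem:stab}
If $g\in\G$ and $\gamma:=\av{g\cos\theta}\ge0$, then
\[ \av{gh}+\frac\Lambda{2\mu}(\gamma-\mu)^2\le\av{|h|}. \]
\end{lemma}

The proof is an elementary trigonometric computation, which we give in Appendix~\ref{app:stab}.

\subsection{Proof of Lemma~\ref{lem:M}}

Let $c(x)=\hat g_x(1)$ for $x\in[0,X]$ and $c(x)=0$ otherwise, and let $B$ be as in Lemma~\ref{lem:L2}. For $\zeta=e^{y+i\varphi}$ and $r=e^{x-y}\neq 1$ we have
\[ \bigl\langle g_x\log|E(e^{x+i\theta}/\zeta)|\bigr\rangle=\av{g_x(\theta)j_r(\theta-\varphi)}+D(r)\Re\bigl(c(x)e^{i\varphi}\bigr). \]
So Lemma~\ref{lem:rearr} gives
\[ \rho^2e^{\rho y}M(y)\le\rho^2\int_0^Xe^{-\rho(x-y)}\av{g_x^\sharp\,j_{e^{x-y}}}\,dx+|B(y)| . \]
We integrate in $y$. Since $\rho^2\int_0^\infty j_r\,r^{-\rho}\,dr/r=h-\Lambda\cos\theta$, with absolute convergence in $L^1$, we obtain
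\begin{equation}\label{eq:split}
\rho^2\int_\R M(y)e^{\rho y}\,dy\le\int_0^X\Bigl(\av{g_x^\sharp h}-\Lambda|c(x)|\Bigr)dx+\int_\R|B(y)|\,dy .
\end{equation}

As $|c|\le1$, the integral of $|B|$ outside $[0,X]$ is at most $C_\rho:=\int_\R|t\,d(t)|\,dt$. On $[0,X]$ we use the inequality of arithmetic and geometric means and then Lemma~\ref{lem:L2}:
\[ \int_0^X|B|\,dy\le\int_0^X\Bigl(\frac{\Lambda\mu}2+\frac{|B|^2}{2\Lambda\mu}\Bigr)dy\le\frac\Lambda{2\mu}\int_0^X\bigl(\mu^2+|c(x)|^2\bigr)\,dx . \]
Hence the right side of \eqref{eq:split} is at most
\[ \int_0^X\Bigl(\av{g_x^\sharp h}+\frac\Lambda{2\mu}\bigl(|c(x)|-\mu\bigr)^2\Bigr)dx+C_\rho . \]
Since $\av{g_x^\sharp\cos\theta}=|c(x)|$, Lemma~\ref{lem:stab} bounds the integrand by $\av{|h|}$. \qed

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We can now prove the averaged form of our main result.

\begin{theorem}\label{thm:mean}
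Under the hypotheses of Theorem~\ref{thm:main}, for every $X>0$ we have
\[ \limsup_{R\to\infty}\frac1X\int_R^{Re^X}\frac{T(r)}{V(r)}\,\frac{dr}r\le\frac1{k(\rho)}+\frac{C_\rho}{2X}. \]
\end{theorem}

We use two standard properties of a regularly varying function \cite[Theorems 1.2.1 and 1.5.6]{BGT}. The first is that $V(Re^t)/V(R)\to e^{\rho t}$ uniformly for bounded $t$. The second is Potter's bound: for each $\delta>0$ there is an $r_0$ such that
\[ V(Re^t)/V(R)\le(1+\delta)e^{\rho t+\delta|t|}\qquad\text{whenever }R\ge r_0\text{ and }Re^t\ge r_0 . \]

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We may assume that $f$ has the form \eqref{eq:prod}. Fix $\eta\in(0,\rho-1)$, so that $1<\rho\pm\eta<2$, and fix $\eps>0$. We claim that, for all large $R$,
\begin{equation}\label{eq:potter}
N(Re^t)/V(R)\le e^{\rho t}\bigl(1+\eps e^{\eta|t|}\bigr)\qquad\text{for all }t\in\R .
\end{equation}
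For $Re^t\ge r_0$, with $r_0$ large, this follows from $N\le(1+o(1))V$ and Potter's bound with $\delta$ small. For $r=Re^t<r_0$ we have $N(r)=O(r^{\rho-\eta})$, because $N$ vanishes near $0$. The claim then follows from $R^{\rho-\eta}=o(V(R))$.

Let $\nu$ be the measure given by Lemma~\ref{lem:convex}. By \eqref{eq:moments}, Lemma~\ref{lem:M} and \eqref{eq:norm},
\[ \int_\R e^{\rho t}\,d\nu(t)\le\bigl(\av{|h|}+1\bigr)X+C_\rho=\frac{2X}{k(\rho)}+C_\rho . \]
By \eqref{eq:moments} with $\kappa=\rho\pm\eta$ and \eqref{eq:Msize}, we also have $\int e^{\rho t+\eta|t|}\,d\nu\le C'$, where $C'$ depends only on $\rho$, $\eta$ and $X$. Inserting \eqref{eq:potter} into \eqref{eq:TN} gives
\[ \frac2{V(R)}\int_0^XT(Re^x)e^{-\rho x}\,dx\le\frac{2X}{k(\rho)}+C_\rho+\eps C' . \]
Finally $V(R)e^{\rho x}\sim V(Re^x)$ uniformly for $x\in[0,X]$. We let $R\to\infty$ and then $\eps\to0$.
\end{proof}

The left side in Theorem~\ref{thm:mean} is at least $\liminf T/V$, so letting $X\to\infty$ proves Theorem~\ref{thm:main}.

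\appendix

\section{Calculations from Section~\ref{sec:mellin}}\label{app:stab}

Put $\alpha=\rho-1\in(0,1/2]$ and
\[ \psi_0=\frac\pi{2\rho}\in\Bigl[\frac\pi3,\frac\pi2\Bigr),\qquad y_0=\sin\psi_0,\qquad\lambda=\sin^2\frac{\pi\rho}2\in\Bigl[\frac12,1\Bigr). \]
Then $\Lambda=A\lambda$, $\mu=2y_0/\pi$ and $\cos\pi\alpha=2\lambda-1$. We begin with a pointwise lower bound for $|h|$.

\begin{lemma}\label{lem:trig}
For $0\le\psi\le\pi$ we have $y_0|\cos\rho\psi|\ge W(\psi)|\cos\psi|$, where
\[ W(\psi)=\begin{cases}|\sin\psi-y_0|,&0\le\psi\le\pi/2,\\ (2\lambda-1)y_0+2(1-\lambda)\sin\psi,&\pi/2<\psi\le\pi.\end{cases} \]
\end{lemma}

\begin{proof}
On $[0,\psi_0]$, concavity of cosine and sine gives $\cos\rho\psi\ge1-\psi/\psi_0\ge1-(\sin\psi)/y_0$. On $[\psi_0,\pi/2]$ we have $\cos\psi\le1/2<y_0$ and
\[ |\cos\rho\psi|=\sin\rho(\psi-\psi_0)\ge\sin(\psi-\psi_0)\ge\sin\psi-y_0 . \]

In the remaining range put $\theta=\pi-\psi\in[0,\pi/2)$. Expanding $\cos\theta=\cos(\rho\theta-\alpha\theta)$ shows that
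\[ \cos\rho\theta=\frac{\cos\theta}{\cos\alpha\theta}-\tan\alpha\theta\,\sin\rho\theta\ge\cos\theta-\tan\frac{\pi\alpha}2\,\sin\rho\theta . \]
Therefore
\[ |\cos\rho\psi|=\cos\pi\alpha\cos\rho\theta+\sin\pi\alpha\sin\rho\theta\ge\cos\pi\alpha\cos\theta+\tan\frac{\pi\alpha}2\,\sin\rho\theta . \]
To finish, note that $\tan(\pi\alpha/2)\ge1-\cos\pi\alpha=2(1-\lambda)$, and that concavity of sine gives $\sin\rho\theta\ge\rho\sin\theta\cos\theta$ and $\rho y_0\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
As $h$ and $\cos\theta$ are even, we may assume that $g$ is even. We use the variable $\psi=\pi-\theta\in[0,\pi]$, in which $h$ changes sign only at $\psi_0$. Put $e=(1-g\sgn h)/2$, so that $0\le e\le1$. Let $I_1,I_2,I_3$ be the integrals of $e|\cos\psi|$ over $[0,\psi_0]$, $[\psi_0,\pi/2]$ and $[\pi/2,\pi]$, and set
\[ I=I_1-I_2+I_3,\qquad J=\int_0^\pi e\,|\cos\rho\psi|\,d\psi . \]
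Then $\av{|h|}-\av{gh}=2AJ/\pi$ and $\mu-\gamma=2I/\pi$. The hypothesis $\gamma\ge0$ says that $I\le y_0$, and we must show that $2y_0J\ge\lambda I^2$.

Apply Lemma~\ref{lem:trig}. On the first two intervals substitute $u=|\sin\psi-y_0|$, and on the third $u=\sin\psi$. Any function $e$ of $u\ge0$ with values in $[0,1]$ satisfies $2\int ue\,du\ge(\int e\,du)^2$. Hence
\[ 2y_0J\ge I_1^2+I_2^2+2(2\lambda-1)y_0I_3+2(1-\lambda)I_3^2 . \]
If $I\le0$, then $I^2\le I_2^2$ and we are done. If $I>0$, choose $x\in[0,1]$ with $I_1\ge(1-x)I$ and $I_3\ge xI$. Using $y_0\ge I$, we get
\begin{align*}
2y_0J/I^2&\ge(1-x)^2+2(2\lambda-1)x+2(1-\lambda)x^2\\
&=\lambda+(1-\lambda)(1-2x)^2+(2\lambda-1)x^2\ge\lambda .\qedhere
\end{align*}
\end{proof}

\section{Details from Section~\ref{sec:sharp}}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $\rho=3/2$ and $t_n=(n/\rho)^{1/\rho}$ for $n\ge1$. Place a zero at $t_n$ if $(2j-1)!\le t_n<(2j)!$ for some $j\ge1$, and a pole at $it_n$ otherwise. The resulting product \eqref{eq:prod} has order $\rho$ and $N(r)\sim r^\rho$.

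Let $g=\sgn h$, which equals $1$ for $|\theta|<2\pi/3$ and $-1$ on the rest of the circle, up to a null set. For $m\ge1$ we have $\hat g(m)=\sqrt3\,\chi(m)/(\pi m)$, where $\chi(m)=0,1,-1$ for $m\equiv0,1,2\pmod3$. Let $R=(2j)!$ and $j\to\infty$. The points of modulus in $[R/(2j),R)$ are zeros, and those of modulus in $[R,(2j+1)R)$ are poles. By \eqref{eq:size} and the continuity of $r\mapsto\ell_r$ in $L^1$, the quantity $R^{-\rho}\av{g\log|f(Re^{i\theta})|}$ tends to
\[ \rho^2\int_1^\infty\av{g\ell_r}\,r^{-\rho}\frac{dr}r-\rho^2\int_0^1\av{g(\theta)\ell_r(\theta-\pi/2)}\,r^{-\rho}\frac{dr}r . \]
By \eqref{eq:fourier} and $\av{gh}=3$, this equals
\[ 3+\frac{\sqrt3\,\rho^2}\pi\sum_{m\ge2}\frac{\chi(m)\bigl(1+\cos(m\pi/2)\bigr)}{m^2(m-\rho)} . \]
The terms with $m=2,3,6$ vanish and the term with $m=7$ is positive. So the sum is at least
\[ \frac1{20}-\frac2{175}-\sum_{m\ge8}\frac2{m(m-1)(m-2)}=\frac1{20}-\frac2{175}-\frac1{42}>0 . \]
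It follows from \eqref{eq:jensen} that $\limsup2T(r)/r^\rho>3+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{EF} A. Edrei and W.~H.~J. Fuchs, The deficiencies of meromorphic functions of order less than one, \emph{Duke Math. J.} 27 (1960), 233--249.

\bibitem{ErFr} A. Eremenko and A. Fryntov, Remarks on the Obrechkoff inequality, \emph{Proc. Amer. Math. Soc.} 144 (2016), 703--707.

\bibitem{GO} A.~A. Gol'dberg and I.~V. Ostrovskii, \emph{Value Distribution of Meromorphic Functions}, with an appendix by A.~Eremenko and J.~K. Langley, American Mathematical Society, 2008.

\bibitem{HL} W.~K. Hayman and E.~F. Lingham, \emph{Research Problems in Function Theory}, arXiv:1809.07200.

\bibitem{HW} S. Hellerstein and J. Williamson, Entire functions with negative zeros and a problem of R.~Nevanlinna, \emph{J. Analyse Math.} 22 (1969), 233--267.

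\bibitem{MS} M. Michelen and J. Sahasrabudhe, Anti-concentration of random variables from zero-free regions, \emph{Discrete Analysis} 2022:13.

\bibitem{Miles} J. Miles, On a problem of Nevanlinna, \emph{Ann. Acad. Sci. Fenn. Math.} 34 (2009), 69--108.

\bibitem{MilesShea} J. Miles and D.~F. Shea, An extremal problem in value distribution theory, \emph{Quart. J. Math. Oxford} (2) 24 (1973), 377--383.

\bibitem{Nev} R. Nevanlinna, \emph{Le th\'eor\`eme de Picard--Borel et la th\'eorie des fonctions m\'eromorphes}, Gauthier-Villars, 1929.

\bibitem{Ozawa} M. Ozawa, A method to a problem of R.~Nevanlinna, \emph{Kodai Math. J.} 8 (1985), 14--24.

\end{thebibliography}
\end{document}
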